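\documentclass[twoside]{article}
\usepackage{a4wide, amsmath, amsthm, amssymb, mathptmx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{\sc Theorem}[section]
\newtheorem{Theorem}[Thm]{\sc Theorem}
\newtheorem{Corollary}[Thm]{\sc Corollary}
\newtheorem{Proposition}[Thm]{\sc Proposition}
\newtheorem{Lemma}[Thm]{\sc Lemma}

\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cHom}{{\mathcal H}om}
\newcommand{\cEnd}{{\mathcal E}nd}
\newcommand{\Vp}{{\sf Vect}^{\sf perf}}
\newcommand{\piet}{\pi_1^{\sf \acute et}}
\newcommand{\piF}{\pi_1^{F\textsf{-div}}}
\newcommand{\unit}{{\mathbf 1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
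\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{Id}

\begin{document}

\markboth{The relative Gieseker problem}{The relative Gieseker problem}
\title{A short solution of the relative Gieseker problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f:X\to Y$ be a surjective morphism of projective varieties in positive
characteristic, with $X$ normal and $Y$ smooth. A.~Langer proved that if $f$ induces a
surjection (an isomorphism) of \'etale fundamental groups, then it induces a faithfully
flat homomorphism (an isomorphism) of $F$-divided fundamental groups. We give a short
proof, which requires only normality of $Y$ and also yields his theorem on morphisms with
connected fibers. It uses neither semistable sheaves nor their moduli spaces. Its only
deep input is Hrushovski's theorem on correspondences over finite fields.
\end{abstract}

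\section*{Introduction}

Let $X$ be a variety over an algebraically closed field $k$. For $k=\mathbb C$,
A.~Grothendieck \cite{Gr} showed that the \'etale fundamental group controls stratified
bundles: a morphism of proper varieties that is an isomorphism on $\piet$ induces an
equivalence between their categories of stratified bundles. His proof passes through the
topological fundamental group.

In characteristic $p>0$ a stratified bundle amounts to an \emph{$F$-divided bundle}, that
is, a vector bundle with an infinite chain of Frobenius descents. These form a Tannakian
category, whose group scheme is denoted by $\piF(X)$. D.~Gieseker \cite{Gi} conjectured
that for smooth projective $X$ this group vanishes whenever $\piet(X)$ does. H.~Esnault
and V.~Mehta \cite{EM} proved the conjecture, and Esnault \cite[Question 3.2]{Es} asked
for a version for morphisms. We prove the following (see Corollary \ref{connected} and
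Theorems \ref{flat} and \ref{iso}).

\begin{Theorem}\label{main}
Let $f:X\to Y$ be a proper surjective morphism of varieties over an algebraically closed
field of positive characteristic. Assume that $Y$ is normal or that $f$ has geometrically
connected fibers.
\begin{enumerate}
\item If $\piet(X)\to\piet(Y)$ is surjective, then $\piF(X)\to\piF(Y)$ is faithfully flat.
\item If $X$ is projective and $\piet(X)\to\piet(Y)$ is an isomorphism, then
$\piF(X)\to\piF(Y)$ is an isomorphism.
\end{enumerate}
\end{Theorem}

For $X$ and $Y$ projective, $X$ normal and $Y$ smooth, this is A.~Langer's theorem
\cite[Theorem 0.2]{La}. The case of connected fibers, where surjectivity on $\piet$ is
automatic, gives \cite[Theorem 0.3]{La}. Part (2) for smooth varieties is due to X.~Sun
and L.~Zhang \cite{SZ}, following the case of finite generically smooth maps settled by
I.~Biswas, M.~Kumar and A.~J.~Parameswaran \cite{BKP}.

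The proof in \cite{La} splits $f$ into a fibration, a purely inseparable map and a
genuinely ramified map, and handles each by a different method. It relies on the behavior
of stability under genuinely ramified maps, on boundedness of semistable sheaves
\cite{La04}, on Sun's representation spaces \cite{Su}, and on the argument of \cite{BKP},
which needs purity and hence smoothness of $Y$. We use none of these, and we do not assume
the Esnault--Mehta theorem, which is the case $Y=\Spec k$.

\medskip

Our argument is as follows. The fiber powers of $X$ over $Y$ are connected, and on a
connected scheme a morphism of $F$-divided bundles is determined by its value at one
point. Together with descent along $f$, this gives (1) at once. It also turns the failure
of an $F$-divided bundle $\{E_n\}$ to descend into the vanishing of one $H^0$ on
$X\times_YX$ for all large $n$, which is an open condition on $E_n$. To prove (2) we put
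the $E_n$ into an arbitrary family of finite type and shrink the base to this open set.
Hrushovski's theorem shows that a model of the family has a Frobenius periodic member over
$\Fbar$. That member comes from an \'etale covering, so it lifts to a bundle on $X$ which
descends to $Y$. This contradicts semicontinuity.

\medskip

Several ideas are borrowed. Producing periodic bundles by Hrushovski's theorem is the
method of \cite{EM}. The scheme $X\times_YX$ and semicontinuity both appear in \cite{La}.
Proposition \ref{descent} is a case of B.~Bhatt's $h$-descent theorem, proved with derived
schemes in \cite[Theorem 2.2]{LZ}; our elementary proof adapts the use of formal functions
in \cite[Theorem 2.2]{La}. Connectedness criteria like Lemma \ref{product} are known from
\cite{BP} and \cite{Ko}. Kleiman's criterion was applied to $F$-divided sheaves by X.~Yi
\cite{Yi}. Lemma \ref{cycle} is a variant of arguments in \cite{Fa} and
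\cite[Section 7]{OPS}, and it uses densities in the manner of \cite{BGT}. We prove all
these auxiliary statements in the form needed here.

\medskip

Section 1 collects standard facts. Section 2 treats descent and proves the first part of
Theorem \ref{main}. The second part is proved in Section 3.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $F$ is the
absolute Frobenius. A \emph{$k$-scheme} is assumed separated and of finite type, and a
variety is an integral $k$-scheme. Base points are omitted from the notation.

\subsection{$F$-divided bundles}

We write $\Vp(Z)$ for the category of sequences $\EE=\{E_n,\sigma_n\}_{n\ge0}$ of vector
bundles on $Z$ with isomorphisms $\sigma_n:F^*E_{n+1}\to E_n$, and $\unit$ for its unit.
Morphisms are compatible sequences $\alpha=\{\alpha_n\}$. As $k$ is perfect,
$\EE\mapsto E_0$ identifies $\Vp(\Spec k)$ with finite dimensional vector spaces. The
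fiber of $\alpha$ at $z\in Z(k)$ is denoted by $\alpha(z)$.

For a connected $k$-scheme $Z$, the category $\Vp(Z)$ with the fiber functor at $z$ is
neutral Tannakian (see \cite{dS} and \cite[Proposition 3.3]{ES}), and $\piF(Z)$ is its
group scheme. By \cite[Proposition 2.21]{DM}, a morphism $f$ induces a faithfully flat
homomorphism on $\piF$ if and only if $f^*$ is fully faithful and every subobject of an
object $f^*\GG$ comes from a subobject of $\GG$. It induces an isomorphism if and only if
$f^*$ is an equivalence.

The next three lemmas are well known.

\begin{Lemma}\label{rigid}
Let $\alpha$ be a morphism of $F$-divided bundles on a connected $k$-scheme $Z$. Then the
$\alpha_n$ have locally free cokernels, all of the same rank. In particular, if
$\alpha(z)$ is zero, injective or invertible for one $z\in Z(k)$, then so is $\alpha$.
\end{Lemma}

\begin{proof}
Fix $j$ and let $I_n$ be the ideal of $j\times j$ minors of $\alpha_n$. It is generated by
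the $p$-th powers of sections of $I_{n+1}$. So all $I_n$ have the same zero set, and at a
point $z$ of this set $I_{n,z}\subset\bigcap_l\mathfrak m_z^{p^l}=0$. Hence the zero set
is open and closed, and the $I_n$ are either all zero or all equal to $\cO_Z$.
\end{proof}

\begin{Lemma}\label{homeo}
If $h:Z'\to Z$ is a finite universal homeomorphism of $k$-schemes, for example a nilpotent
thickening, then $h^*:\Vp(Z)\to\Vp(Z')$ is an equivalence.
\end{Lemma}

\begin{proof}
For some $q=p^e$, the $q$-th power map kills the kernel of $\cO_Z\to h_*\cO_{Z'}$ and
sends $h_*\cO_{Z'}$ into the image \cite[Tag 0CNF]{St}. Sending a section $b$ of
$h_*\cO_{Z'}$ to $a^q$, where $a$ lifts $b^q$, defines $h':Z\to Z'$ with $hh'=F^{2e}$ and
$h'h=F^{2e}$. Finally, $F^*$ is an autoequivalence of $\Vp$, as it only shifts the
indices.
\end{proof}

\begin{Lemma}\label{sections}
Let $Z$ be a reduced projective $k$-scheme and $\EE\in\Vp(Z)$. Then
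$h^0(E_n)\le h^0(E_0)$ for all $n$. For large $n$, every section of $E_n$ is the $n$-th
component of a morphism $\unit\to\EE$.
\end{Lemma}

\begin{proof}
The $p$-linear maps $H^0(E_{n+1})\to H^0(E_n)$, $e\mapsto\sigma_n(F^*e)$, are injective
because $Z$ is reduced. As $k$ is perfect, the dimensions do not increase with $n$, and
the maps are bijective once the dimensions have stabilized.
\end{proof}

\subsection{Periodic bundles and Hrushovski's theorem}

If $\Gamma\subset\GL_r(\Fbar)$ is a finite group and $P$ is a $\Gamma$-torsor on a scheme
over $\Fbar$, we denote by $E_P$ the associated vector bundle. Its formation commutes with
pullback. We recall the following fact from \cite[Satz 1.4]{LS}.

\begin{Lemma}\label{LS}
Let $G$ be a rank $r$ vector bundle on a scheme over $\Fbar$. If $(F^m)^*G\simeq G$ for
some $m\ge1$, then $G\simeq E_P$ for a $\GL_r(\FF_{p^m})$-torsor $P$.
\end{Lemma}

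\begin{proof}
Take for $P$ the scheme of frames of $G$ fixed by the given isomorphism. Locally it is a
pullback of the Lang map $g\mapsto g\cdot(g^{(p^m)})^{-1}$ of $\GL_r$, which is a
$\GL_r(\FF_{p^m})$-torsor.
\end{proof}

We use Hrushovski's theorem \cite[Corollary 1.2]{Hr} in the form of
\cite[Theorem 0.1]{Va}.

\begin{Theorem}\label{Hr}
Let $A$ and $B$ be irreducible schemes of finite type over $\Fbar$, and let
$e_1,e_2:B\to A$ be dominant morphisms. Assume that $A$ is defined over $\FF_q$, with
geometric Frobenius $\phi_q$. Then for every large $l$ there is $b\in B(\Fbar)$ with
$e_2(b)=\phi_q^l(e_1(b))$.
\end{Theorem}

\section{$F$-divided bundles on fiber products}

In this section $f:X\to Y$ is a proper surjective morphism of $k$-schemes. We set
\[W=X\times_YX,\qquad W'=X\times_YX\times_YX,\]
with projections $p_i:W\to X$, $p_{ij}:W'\to W$ and $g:W\to Y$.

\subsection{Descent}

A \emph{descent datum} on $\EE\in\Vp(X)$ is an isomorphism $\varphi:p_1^*\EE\to p_2^*\EE$
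satisfying $p_{23}^*\varphi\circ p_{12}^*\varphi=p_{13}^*\varphi$. Every $f^*\GG$ has a
canonical one.

\begin{Proposition}\label{descent}
The functor $f^*$ is an equivalence from $\Vp(Y)$ to the category of $F$-divided bundles
on $X$ with a descent datum.
\end{Proposition}

\begin{proof}
Let $\cA\subset f_*\cO_X$ be the kernel of $p_1^*-p_2^*:f_*\cO_X\to g_*\cO_W$. It is a
coherent $\cO_Y$-algebra, and $f$ factors through a surjection $f':X\to Y'=\Spec\cA$. As
$f'p_1=f'p_2$, we have $X\times_{Y'}X=W$, and the finite surjection $Y'\to Y$ is injective
on geometric points. So it is a universal homeomorphism. By Lemma \ref{homeo} we may
replace $Y$ by $Y'$, and then
\begin{equation}\label{exact}
0\longrightarrow\cO_Y\longrightarrow f_*\cO_X\xrightarrow{\,p_1^*-p_2^*\,}g_*\cO_W
\end{equation}
is exact. Tensoring \eqref{exact} with the bundles $\cHom(G_n,G'_n)$, for
$\GG,\GG'\in\Vp(Y)$, shows that our functor is fully faithful.

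Given $(\EE,\varphi)$, define coherent sheaves on $Y$ by
\[G_n=\ker\big(f_*E_n\to g_*p_2^*E_n,\quad e\mapsto\varphi_n(p_1^*e)-p_2^*e\big).\]
The $\sigma_n$ induce maps $F^*G_{n+1}\to G_n$. It suffices to show that the $G_n$ are
locally free and that these maps, as well as $f^*G_n\to E_n$, are isomorphisms. We check
this over a point $y\in Y(k)$.

Choose $x\in X_y(k)$ and a basis of the fiber of $\EE$ at $x$. Restricting $\varphi$ to
$X_y\times\{x\}$ gives a trivialization $\theta:\EE|_{X_y}\to\unit^{\oplus r}$. The
cocycle condition on $X_y\times X_y\times\{x\}$ says that
$p_2^*\theta\circ\varphi=p_1^*\theta$ on $W_y$. By Lemma \ref{homeo}, $\theta$ extends
uniquely to every infinitesimal neighborhood of $X_y$, and this equation continues to hold
on the corresponding neighborhood of $W_y$. Hence, by the theorem on formal functions,
$\theta_n$ identifies the completion at $y$ of the map defining $G_n$ with $r$ copies of
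the completion of the last map in \eqref{exact}. Therefore
$\widehat G_{n,y}\simeq\widehat\cO_{Y,y}^{\oplus r}$. The resulting bases are compatible
with $F^*G_{n+1}\to G_n$, and they restrict to bases of $E_n|_{X_y}$. This proves all
three assertions.
\end{proof}

\subsection{Connectedness}

\begin{Lemma}\label{product}
Assume that $X$ and $Y$ are varieties and $Y$ is normal. Let $V\to Y$ be a proper
surjective morphism such that $V$ is connected and $\piet(V)\to\piet(Y)$ is surjective.
Then $V\times_YX$ is connected.
\end{Lemma}

\begin{proof}
Let $X\to X'\to Y$ be the Stein factorization, and let $Z$ be the normalization of $Y$ in
a finite normal extension $L$ of $K(Y)$ containing $K(X')$. The map
$V\times_YX\to V\times_YX'$ is proper and surjective with connected fibers, and $Z\to X'$
is surjective. So it is enough to show that $V\times_YZ$ is connected.

As $Y$ is normal, $H=\Aut(L/K(Y))$ acts transitively on the fibers of $Z\to Y$. Since $V$
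is connected, $H$ then permutes the connected components of $V\times_YZ$ transitively.
Since $Z$ is irreducible, one component maps onto $Z$, and hence all of them do. Thus an
element of $H$ fixing a point of $Z(k)$ fixes a point of every component. Let $N$ be the
normal subgroup generated by such elements. It preserves every component, so the
components have disjoint closed images in $V\times_Y(Z/N)$. It remains to see that this
last scheme is connected.

The group $H/N$ acts freely on $Z/N$, so $Z/N\to Z/H$ is a connected \'etale covering. The
map $Z/H\to Y$ is a finite universal homeomorphism, so this covering is the pullback of a
connected \'etale covering $Y_1\to Y$ \cite[IX, 4.10]{SGA1}. Then $V\times_Y(Z/N)$ is
homeomorphic to $V\times_YY_1$, which is connected because $\piet(V)\to\piet(Y)$ is
surjective.
\end{proof}

\begin{Corollary}\label{connected}
Under the assumptions of either part of Theorem \ref{main}, $W$ and $W'$ are connected.
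\end{Corollary}

\begin{proof}
If $f$ has geometrically connected fibers, so do the proper surjections $W\to Y$ and
$W'\to Y$. If $Y$ is normal, apply Lemma \ref{product} to $V=X$ and then to $V=W$. The
map $\piet(W)\to\piet(Y)$ is surjective because $f$ factors through the diagonal
$X\to W$.
\end{proof}

\subsection{Faithful flatness}

Fix $x\in X(k)$ and put $w=(x,x)\in W(k)$.

\begin{Theorem}\label{flat}
Assume that $W$ and $W'$ are connected. Then $\piF(X)\to\piF(Y)$ is faithfully flat.
Moreover, $\EE\in\Vp(X)$ descends to $Y$ if there is a morphism
$\varphi:p_1^*\EE\to p_2^*\EE$ with $\varphi(w)=\id$.
\end{Theorem}

\begin{proof}
Each step combines Lemma \ref{rigid} with Proposition \ref{descent}. For a morphism
$\alpha:f^*\GG\to f^*\GG'$, the morphisms $p_1^*\alpha,p_2^*\alpha:g^*\GG\to g^*\GG'$
agree at $w$. So they are equal, and $\alpha$ descends uniquely. Thus $f^*$ is fully
faithful.

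For a subobject $\LL\subset f^*\GG$, the composite
$p_1^*\LL\to g^*\GG\to g^*\GG/p_2^*\LL$ vanishes at $w$, so it is zero. By symmetry
$p_1^*\LL=p_2^*\LL$ inside $g^*\GG$. Hence the canonical descent datum restricts to $\LL$,
and $\LL$ comes from a subobject of $\GG$. This proves faithful flatness.

Finally, a morphism $\varphi$ with $\varphi(w)=\id$ is an isomorphism. The two sides of
the cocycle condition agree at $(x,x,x)\in W'$, so $\varphi$ is a descent datum.
\end{proof}

\section{The relative Gieseker problem}

\subsection{Boundedness}

We recall Kleiman's criterion \cite[Theorem 1.7.8]{HL}. Consider a set of coherent sheaves
on a projective $k$-scheme, all with the same Hilbert polynomial, of degree $d$. The set
is bounded if there is a constant $c$ such that each member $E$ admits an $E$-regular
sequence of hyperplane sections $D_1,\dots,D_d$ with
$h^0(E|_{D_1\cap\dots\cap D_i})\le c$ for $0\le i\le d$.

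\begin{Proposition}\label{bounded}
Let $\EE$ be an $F$-divided bundle of rank $r$ on a projective $k$-scheme $X$. There are a
$k$-scheme $T$, a rank $r$ vector bundle $\cE$ on $X\times T$ and points $t_n\in T(k)$
such that $\cE_{t_n}\simeq E_n$ for all $n$.
\end{Proposition}

\begin{proof}
We claim that for every coherent sheaf $M$ on $X$,
\[\sup_n h^0(E_n\otimes M)<\infty\qquad\text{and}\qquad
\delta_n(M):=\chi(E_n\otimes M)-r\chi(M)=0\quad\text{for all }n.\]
The sheaf $M$ has a finite filtration whose quotients are nonzero ideals in the structure
sheaves of integral closed subschemes $Z\subset X$ \cite[Tag 01YF]{St}. So the first
assertion follows from Lemma \ref{sections} applied to these $Z$.

We prove the second by induction on the dimension $m$ of the support of $M$, the case
$m=0$ being clear. Each $\delta_n$ is additive. By the filtration and the induction
hypothesis, it suffices to treat $M=\cO_Z$ with $Z$ integral of dimension $m\ge1$. For
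the same reason $\delta_n(F_*\cO_Z)=p^m\delta_n(\cO_Z)$, since $F_*\cO_Z$ has generic rank
$p^m$ on $Z$. As $k$ is perfect, $F_*$ preserves Euler characteristics, so the projection
formula gives
\[\delta_n(\cO_Z)=\delta_{n+1}(F_*\cO_Z)=p^m\,\delta_{n+1}(\cO_Z).\]
Thus the integer $\delta_n(\cO_Z)$ is divisible by every power of $p$, and the claim
follows.

Taking $M=\cO_X(j)$, we see that all $E_n$ have the same Hilbert polynomial. Fix an
$\cO_X$-regular sequence of $d=\dim X$ hyperplane sections $D_i$. It is regular for each
$E_n$, and the claim for $M=\cO_{D_1\cap\dots\cap D_i}$ gives the bounds in Kleiman's
criterion. So the $E_n$ are fibers of a coherent sheaf on some $X\times T$. Stratify $T$
to make this sheaf flat, and keep the open set where its fibers are locally free of rank
$r$.
\end{proof}

\subsection{Closed paths of a correspondence}

Let $c:C\to T\times T$ be a morphism of schemes of finite type over $\Fbar$, and let $K$
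be a field containing $\Fbar$. A \emph{path} in $T(K)$ is a sequence $t_0,t_1,\dots$ such
that each $(t_n,t_{n+1})$ lies in $c(C(K))$.

\begin{Lemma}\label{cycle}
If $T(k)$ contains an infinite path, then $T(\Fbar)$ contains a closed path
$u_0,u_1,\dots,u_m=u_0$ with $m\ge1$.
\end{Lemma}

\begin{proof}
Call a set $I$ of natural numbers \emph{large} if its upper density
$\limsup_N|I\cap[0,N)|/N$ is positive. If a finite union is large, so is one of its
members. If $I$ is large, then $\{n\in I: n+a\in I\}$ is large for some $a\ge1$. Indeed,
the elements $n\in I$ with $n+1,\dots,n+M\notin I$ have upper density at most $1/M$, which
is less than that of $I$ when $M$ is big enough.

Let $t_0,t_1,\dots$ be the infinite path. As $T$ is Noetherian, there is a minimal closed
subset $A\subset T$ for which $\{n:t_n\in A\}$ is large. By minimality $A$ is irreducible.
Choose $a\ge1$ such that $J=\{n:t_n,t_{n+a}\in A\}$ is large. Let
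$C_a=C\times_T\dots\times_TC$ be the scheme of chains of $a$ consecutive points of $C$,
and let $e=(e_1,e_2):C_a\to T\times T$ give the two ends of a chain. For $n\in J$ the
segment $t_n,\dots,t_{n+a}$ lifts to a $k$-point of $e^{-1}(A\times A)$. Some irreducible
component $B$ of $e^{-1}(A\times A)$ contains these points for a large set of $n$. Give
$A$ and $B$ their reduced structures. By minimality of $A$, both maps $e_1,e_2:B\to A$ are
dominant.

Choose $q$ so that $T$, $C$, $c$ and $A$ are defined over $\FF_q$. Theorem \ref{Hr} gives
a path of length $a$ in $T(\Fbar)$ from some point $u$ to $\Phi(u)$, where $\Phi$ is a
power of $\phi_q$. Now $\Phi$ takes paths to paths, and $\Phi^j(u)=u$ for some $j\ge1$.
Joining the images of our path under $\id,\Phi,\dots,\Phi^{j-1}$ gives a closed path.
\end{proof}

\subsection{The isomorphism theorem}

We keep the notation $f$, $W$, $W'$, $x$, $w$ of Section 2.

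\begin{Theorem}\label{iso}
Assume that $X$ is projective and that $W$ and $W'$ are connected. If
$\piet(X)\to\piet(Y)$ is an isomorphism, then so is $\piF(X)\to\piF(Y)$.
\end{Theorem}

\begin{proof}
By Theorem \ref{flat} it suffices to show that every $\EE\in\Vp(X)$ descends to $Y$.
Suppose that some $\EE$, of rank $r\ge1$, does not.

\medskip
\noindent\emph{Step 1. An open condition.}
Put $Z=W_{\sf red}$. For a rank $r$ vector bundle $G$ on $X$, let
\[\cN(G)=\ker\Big(\cHom_Z(p_1^*G,p_2^*G)\longrightarrow
w_*\big(\cEnd(x^*G)/\cO\cdot\id\big)\Big)\]
be the sheaf of homomorphisms that are scalar at $w$. If $G$ is the pullback of a bundle
on $Y$, then the canonical isomorphism $p_1^*G\simeq p_2^*G$ is a nonzero section of
$\cN(G)$.

On the other hand, $H^0(Z,\cN(E_n))=0$ for all large $n$. Otherwise Lemma \ref{sections},
applied to $\cHom(p_1^*\EE,p_2^*\EE)$, gives a nonzero morphism
$\varphi:p_1^*\EE\to p_2^*\EE$ on $Z$ with $\varphi(w)$ scalar. This scalar is nonzero by
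Lemma \ref{rigid}, so we may rescale it to $1$. By Lemma \ref{homeo}, $\varphi$ extends to
$W$, and then $\EE$ descends by Theorem \ref{flat}.

\medskip
\noindent\emph{Step 2. A family.}
Take $T$, $\cE$ and $t_n$ from Proposition \ref{bounded}. Choose a finitely generated
$\Fbar$-algebra $R\subset k$ such that $X$, $Z$, $p_1$, $p_2$, $x$, $w$, $T$ and $\cE$
have models over $S=\Spec R$, with $X_S$ and $Z_S$ flat and projective over $S$ and
$p_1w=p_2w=x$. From now on $T$ and $\cE$ denote the models. Thus $T$ is of finite type
over $\Fbar$, the bundle $\cE$ lives on $X_S\times_ST$, and the $t_n$ are $k$-points of
$T$ over the given point $\Spec k\to S$.

The definition of $\cN$ makes sense over any Noetherian $S$-scheme. It is the kernel of a
surjection between coherent sheaves flat over the base, so it is flat over the base and
commutes with base change. By semicontinuity the condition
\begin{equation}\label{vanishing}
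H^0(Z_t,\cN(\cE_t))=0
\end{equation}
defines an open subset of $T$. It contains $t_n$ for all large $n$ by Step 1. Replace $T$
by this subset and discard the first few $t_n$.

\medskip
\noindent\emph{Step 3. A periodic member.}
The absolute Frobenius commutes with all morphisms, so the fiber of the bundle $F^*\cE$ at
a field-valued point $t$ of $T$ is $F^*(\cE_t)$. As $X_S$ is flat and projective, the
isomorphisms $(F^*\cE)_{t'}\simeq\cE_t$ are parametrized by a scheme $C$ of finite type
over $T\times_ST$ \cite[Tag 08K9]{St}. The isomorphisms $\sigma_n$ show that the $t_n$
form an infinite path for $C\to T\times_{\Fbar}T$. Lemma \ref{cycle} gives a closed path
$u_0,\dots,u_m=u_0$ in $T(\Fbar)$. All its points lie over the same $s\in S(\Fbar)$, and
the bundle $G=\cE_{u_0}$ on $X_s$ satisfies $(F^m)^*G\simeq G$. By Lemma \ref{LS},
$G\simeq E_P$ for a torsor $P$ on $X_s$ under the finite group $\Gamma=\GL_r(\FF_{p^m})$.

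\medskip
\noindent\emph{Step 4. Lifting.}
Let $R^h$ be the henselization of $R$ at $s$. For a proper scheme over a henselian local
ring, restriction to the closed fiber is an equivalence on finite \'etale coverings
\cite[Tag 0A48]{St}. So $P$ lifts to a $\Gamma$-torsor $\widetilde P$ on $X_{R^h}$. The
ring $R^h$ has a prime over $(0)\subset R$, with residue field algebraic over the fraction
field of $R$. Hence the inclusion $R\subset k$ extends to a homomorphism $R^h\to k$. Base
change along it gives a $\Gamma$-torsor $\widetilde P_k$ on $X$.

Since $\piet(X)\to\piet(Y)$ is an isomorphism, $\widetilde P_k$ is the pullback of a
torsor on $Y$. So $E_{\widetilde P_k}$ is the pullback of a bundle on $Y$, and
$H^0(Z,\cN(E_{\widetilde P_k}))\ne0$ by Step 1. Semicontinuity for $\cN(E_{\widetilde P})$
over the local scheme $\Spec R^h$ now gives $H^0(Z_s,\cN(G))\ne0$. This contradicts
\eqref{vanishing} at $t=u_0$.
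\end{proof}

\end{document}
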